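# Lascar groups as quotients of compact Polish groups: a short Hilbert space proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krupiński and Rzepecki proved that the Lascar group of a countable theory is a quotient of a compact Polish group. They also proved that every space of strong types on a single complete type is a coset space of that group, and that under NIP this preserves Borel cardinality. We give a short proof that uses no Ellis groups, τ-topology, tame dynamics or definability patterns. Our group consists of weak limits of composition operators on an $L^2$ space, restricted to the subspace on which they are isometric. The proof also removes the NIP assumption.

## 1. Introduction

### Setting and statement

Let $T$ be a complete countable theory with monster model $\mathfrak C$. Fix a countable model $M$, enumerated by $m$. For a countable tuple $a$ and a countable set $B$, let $S_a(B)$ be the compact metrizable space of types over $B$ extending $\operatorname{tp}(a/\emptyset)$.

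The pointwise stabilizers of small models generate a normal subgroup $\operatorname{Autf}(\mathfrak C)$ of $\operatorname{Aut}(\mathfrak C)$. The quotient is the Lascar group $\operatorname{Gal}(T)$. We use only the following standard model-theoretic background [CLPZ, KPS].

- The map $q\colon S_m(M)\to\operatorname{Gal}(T)$ given by $\operatorname{tp}(\sigma m/M)\mapsto[\sigma]$ is a well-defined surjection. The topology of $\operatorname{Gal}(T)$ is the quotient topology.
- The orbit relation $\equiv_L$ of $\operatorname{Autf}(\mathfrak C)$ is the finest bounded invariant equivalence relation. It is a countable union of $\emptyset$-type-definable relations.

Let $p=\operatorname{tp}(a/\emptyset)$, and let $E$ be a bounded invariant equivalence relation on $p(\mathfrak C)$. By the second fact, $\operatorname{Gal}(T)$ acts transitively on $p(\mathfrak C)/E$, and the map
$$q_E\colon S_a(M)\to p(\mathfrak C)/E,\qquad \operatorname{tp}(b/M)\mapsto[b]_E$$
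is well defined. The *logic topology* on $p(\mathfrak C)/E$ is the quotient topology of $q_E$. The *Borel cardinality* of $E$ is that of the relation $E^M$ of lying in the same fibre of $q_E$.

We call $E$ closed, clopen, $F_\sigma$, Borel or analytic if
$$E_\emptyset=\{\operatorname{tp}(b,c/\emptyset): b\mathrel{E}c\}$$
has that property in the space of types of pairs of realizations of $p$. Thus closed means type-definable, and clopen means relatively definable.

**Theorem 1.** *There are a compact Polish group $G$ and a surjective homomorphism $r\colon G\to\operatorname{Gal}(T)$, which is a topological quotient map with $F_\sigma$ kernel, such that the following holds.*

*Let $a$ be any countable tuple, $p=\operatorname{tp}(a/\emptyset)$, and $E$ any bounded invariant equivalence relation on $p(\mathfrak C)$. Put $r_E(g)=r(g)\cdot[a]_E$ and $H=\{g:r_E(g)=[a]_E\}$. Then:*

1. *$H$ is a subgroup of $G$, and the fibres of $r_E$ are its left cosets.*
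2. *$r_E$ is a topological quotient map, so $G/H$ is homeomorphic to $p(\mathfrak C)/E$.*
3. *$E$ is type-definable if and only if $H$ is closed.*
4. *$E$ is relatively definable if and only if $H$ is clopen.*
5. *$E$ is $F_\sigma$ (respectively Borel, analytic) if and only if $H$ is.*
6. *The left coset relation $E_H$ on $G$ is Borel bireducible with $E^M$.*

*In particular, $G/\ker r$ and $\operatorname{Gal}(T)$ have the same Borel cardinality.*

### Previous work

Krupiński, Pillay and Rzepecki [KPR], building on [KP1], presented $\operatorname{Gal}(T)$ as a quotient of a compact Hausdorff group. The Polish version is the main theorem of Krupiński and Rzepecki [KR, Theorem 7.13 and Corollary 7.14]. It is Theorem 1 with two restrictions. Item (5) is proved only in the direction from $E$ to $H$. The reduction $E^M\le_B E_H$ is proved only when $T$ has NIP or, more generally, a tame ambitious model. Their Question 7.15 asks whether this assumption is needed.

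Their proof equips an Ellis group with the τ-topology, passes to a Hausdorff quotient and then to a metrizable one, and shows that the map to $\operatorname{Gal}(T)$ survives each step. The NIP part uses the Bourgain–Fremlin–Talagrand dichotomy. Rzepecki [Rz] axiomatized this argument, with the same machinery and a similar tameness assumption.

Hrushovski [H1] obtained a canonical compact Hausdorff cover of $\operatorname{Gal}(T)$ by another route. It is a Hausdorff quotient of the automorphism group of the core in his theory of definability patterns. In [H2] he added quasi-homomorphisms into such groups. Krupiński and Pillay [KP2] gave a shorter proof of the resulting theorem on approximate subgroups, again using Ellis groups.

### What is new

The main contribution is the construction in Section 4. It produces a compact metrizable group directly, with no intermediate non-Hausdorff group, no idempotents, no Lascar distance estimates and no special choice of $M$. Beyond basic topology, measure theory and weak compactness, it uses only the Krein–Milman theorem and Milman's converse.

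The construction also yields one closed relation between $G$ and $S_m(M)$, from which all of Theorem 1 follows. So there is no separate NIP case. To my knowledge, (6) without NIP and the converse direction of (5) are new.

Our group is constructed differently from that of [KR] and, like theirs, depends on choices. Sections 2–5 prove Theorem 1 without using results of the papers just discussed. Section 6 is a separate remark showing that NIP is unnecessary for the group of [KR] as well.

## 2. Linked maps

Let $Y,Z$ be nonempty compact metrizable spaces, and let $\alpha\colon Y\to D$ and $\beta\colon Z\to D$ be maps to a set. A *link* between them is a closed set $R\subseteq Y\times Z$ that projects onto both factors and satisfies $\alpha(y)=\beta(z)$ for all $(y,z)\in R$. We write $\alpha\approx\beta$ if a link exists.

The relation $\approx$ is transitive, since a composite of closed relations between compact metrizable spaces is closed. It is preserved by composing both maps with any map $D\to D'$. If $f\colon Y\to Z$ is a continuous surjection, its graph shows that $\beta\circ f\approx\beta$.

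The following routine lemma is a variant of [KR, Lemma 3.1].

**Lemma 2.** *Suppose $\alpha\approx\beta$.*

*(i) There are Borel maps $s\colon Y\to Z$ and $s'\colon Z\to Y$ with $\beta s=\alpha$ and $\alpha s'=\beta$.*

*(ii) For $A\subseteq D$, the set $\alpha^{-1}(A)$ is closed (respectively open, $F_\sigma$, Borel, analytic) if and only if $\beta^{-1}(A)$ is.*

*In particular, $\alpha$ and $\beta$ have the same image and induce the same quotient topology on it.*

*Proof.* By symmetry it suffices to treat one direction. Write a link $R$ as the image of the Cantor set in $[0,1]$ under a continuous map $t\mapsto(\varphi(t),\psi(t))$. The function $y\mapsto\min\varphi^{-1}(y)$ has compact sublevel sets. Hence $s(y)=\psi(\min\varphi^{-1}(y))$ is Borel. Its graph lies in $R$, which proves (i).

For (ii), we have
$$\alpha^{-1}(A)=s^{-1}\big(\beta^{-1}(A)\big)=\operatorname{pr}_Y\big(R\cap(Y\times\beta^{-1}(A))\big).$$
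The first formula handles Borel and analytic sets. The second handles closed and $F_\sigma$ sets, by compactness. Taking complements handles open sets. ∎

## 3. Compact semigroups of contractions

Hilbert spaces are real, and a *contraction* is a linear map of norm at most 1. Sets of operators carry the *weak* topology, in which $k_i\to k$ means $\langle k_i\xi,\eta\rangle\to\langle k\xi,\eta\rangle$ for all $\xi,\eta$. In this topology, the contractions from a separable Banach space to a separable Hilbert space form a compact metrizable space.

The next lemma is an easy case of the Jacobs–de Leeuw–Glicksberg theory [dLG]. We prove it directly.

**Lemma 3.** *Let $K$ be a weakly compact semigroup of contractions of a separable Hilbert space $\mathcal H$, with $1\in K$. There is a continuous homomorphism $k\mapsto\bar k$ from $K$ onto a compact metrizable group $G$ through which every homomorphism from $K$ to an abstract group factors.*

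*Proof.* Let
$$V=\{\xi\in\mathcal H:\|k\xi\|=\|\xi\|\text{ for all }k\in K\}=\bigcap_{k\in K}\ker(1-k^*k).$$
The two descriptions agree because each $1-k^*k$ is a positive operator. The first shows that $V$ is $K$-invariant, and the second that it is a closed subspace. Put $\bar k=k|_V$ and $G=\{\bar k:k\in K\}$. This is a compact metrizable semigroup of isometries of $V$.

For isometries $g,h$ we have $\|g\xi-h\xi\|^2=2\|\xi\|^2-2\langle g\xi,h\xi\rangle$. So on $G$ weak convergence is pointwise norm convergence, and multiplication is jointly continuous. Given $g\in G$, take a convergent subsequence $(g^{n_i})$ of its powers. For $\xi\in V$,
$$\|g^{n_{i+1}-n_i}\xi-\xi\|=\|g^{n_{i+1}}\xi-g^{n_i}\xi\|\longrightarrow0 .$$
Hence any limit point of $(g^{n_{i+1}-n_i-1})$ is an inverse of $g$ in $G$. Inversion is the continuous map $g\mapsto g^*$. Thus $G$ is a topological group.

Next we find $e\in K$ with $e\mathcal H\subseteq V$. Let $(\xi_n)$ be dense in the unit ball of $\mathcal H$. The function $\Phi(k)=\sum_n2^{-n}\|k\xi_n\|$ is lower semicontinuous on $K$, so it attains its minimum at some $e$. For $k\in K$ we have $\|ke\xi_n\|\le\|e\xi_n\|$ for every $n$, while $\Phi(ke)\ge\Phi(e)$. So equality holds for every $n$, and therefore $e\mathcal H\subseteq V$.

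Finally, let $\rho$ be a homomorphism from $K$ to a group. If $\bar k=\bar l$, then $ke=le$, and cancelling $\rho(e)$ gives $\rho(k)=\rho(l)$. ∎

## 4. The construction

We work with an abstract group action, in the spirit of the group-like equivalence relations of [Rz].

**Theorem 4.** *Let a group $\Gamma$ act by homeomorphisms on a compact metrizable space $X$, and let $x_0\in X$ have dense orbit. Put*
$$P=\overline{\{(\gamma x_0,\;y,\;\gamma y):\gamma\in\Gamma,\ y\in X\}}\subseteq X^3 .$$
*Let $\pi\colon X\to Q$ be a map to an abstract group such that*
$$\pi(x)\pi(y)=\pi(z)\quad\text{for all }(x,y,z)\in P.\tag{$*$}$$
*Then there are a compact metrizable group $G$ and a homomorphism $r\colon G\to Q$ with $r\approx\pi$.*

*Proof.* Let $\operatorname{Prob}(X)$ be the compact metrizable convex set of Borel probability measures on $X$, with the weak\* topology. The group $\Gamma$ acts on it by affine homeomorphisms.

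**Step 1: a measure.** *There is $\mu\in\operatorname{Prob}(X)$ such that for every $\gamma\in\Gamma$, some sequence $(\delta_n)$ in $\Gamma$ satisfies*
$$\delta_n\mu\to\mu\qquad\text{and}\qquad\delta_n\gamma\mu\to\mu .$$

The argument is the classical one for irreducible affine flows, due to Furstenberg and Glasner [Gl, Chapter III]. Recall that a nonempty compact convex set in a locally convex space has an extreme point (Krein–Milman). If it is the closed convex hull of a subset $A$, then all its extreme points lie in $\overline A$ (Milman). See [Ru, Theorems 3.23 and 3.25].

By Zorn's lemma, choose a minimal nonempty closed convex $\Gamma$-invariant set $\Omega\subseteq\operatorname{Prob}(X)$. Let $\mu$ be an extreme point of $\Omega$. Given $\gamma$, put $\nu=\frac12(\mu+\gamma\mu)$. By minimality, $\Omega$ is the closed convex hull of $\Gamma\nu$. So $\delta_n\nu\to\mu$ for some sequence $(\delta_n)$. Along a subsequence, $\delta_n\mu$ and $\delta_n\gamma\mu$ converge to points of $\Omega$ whose midpoint is $\mu$. Since $\mu$ is extreme, both limits equal $\mu$.

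**Step 2: limits of composition operators.** Let $\mathcal L$ be the compact metrizable space of contractions from $(C(X),\|\cdot\|_\infty)$ to $L^2(\mu)$. Let $\mathcal L_0$ be the compact space of contractions of $L^2(\mu)$. Continuous functions are dense in $L^2(\mu)$, so restriction is a continuous injection $\mathcal L_0\to\mathcal L$. We use it to regard $\mathcal L_0$ as a closed subspace of $\mathcal L$.

For $\gamma\in\Gamma$, define $U_\gamma\in\mathcal L$ by $U_\gamma f=f\circ\gamma$. It need not lie in $\mathcal L_0$, since $\mu$ need not be invariant. Put
$$F=\overline{\{(U_\gamma,\gamma x_0):\gamma\in\Gamma\}}\subseteq\mathcal L\times X,\qquad S=F\cap(\mathcal L_0\times X).$$
The set $S$ is compact and contains $(1,x_0)$. We prove three properties of it.

**(a)** *If $(k,x),(l,y)\in S$, then there is $z$ with $(lk,z)\in S$ and $(x,y,z)\in P$.*

Choose sequences with $(U_{\gamma_n},\gamma_nx_0)\to(k,x)$ and $(U_{\delta_j},\delta_jx_0)\to(l,y)$. Passing to a subsequence, assume that $\gamma_ny$ converges to some $z$. Then $(x,y,z)\in P$.

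Fix $n$. For $f\in C(X)$, the function $f\circ\gamma_n$ is continuous, so as $j\to\infty$,
$$U_{\gamma_n\delta_j}f=U_{\delta_j}(f\circ\gamma_n)\longrightarrow l\,U_{\gamma_n}f\quad\text{weakly}.$$
Also $\gamma_n\delta_jx_0\to\gamma_ny$. Hence $(lU_{\gamma_n},\gamma_ny)\in F$. Now let $n\to\infty$. The bounded operator $l$ is weakly continuous, so $(lk,z)\in F$. As $lk\in\mathcal L_0$, this pair lies in $S$.

**(b)** *If $(k,x)\in S$, then $\pi(x)$ depends only on $k$.*

We use the coupling associated with $k$, as in the theory of joinings. Choose $(U_{\gamma_n},\gamma_nx_0)\to(k,x)$. Let $\lambda_n\in\operatorname{Prob}(X^2)$ be the image of $\mu$ under $y\mapsto(y,\gamma_ny)$. For $f,h\in C(X)$,
$$\int h(y)f(z)\,d\lambda_n(y,z)=\langle U_{\gamma_n}f,h\rangle\longrightarrow\langle kf,h\rangle .$$
The products $h(y)f(z)$ span a dense subspace of $C(X^2)$, and $\operatorname{Prob}(X^2)$ is compact. So $\lambda_n$ converges to a probability measure $\lambda$ that depends only on $k$.

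Fix a point $(y,z)$ in the support of $\lambda$, independently of $x$ and $(\gamma_n)$. Every open neighbourhood $O$ of $(y,z)$ satisfies $\liminf\lambda_n(O)\ge\lambda(O)>0$. So $O$ meets the graph of $\gamma_n$ for all large $n$. Since $\gamma_nx_0\to x$, this gives $(x,y,z)\in P$. By $(*)$, we get $\pi(x)=\pi(z)\pi(y)^{-1}$.

**(c)** *For every $\gamma\in\Gamma$ there are $(k,x),(l,z)\in S$ with $(x,\gamma x_0,z)\in P$.*

Take $(\delta_n)$ from Step 1. Passing to a subsequence, assume that
$$(U_{\delta_n},\delta_nx_0)\to(k,x)\in F,\qquad(U_{\delta_n\gamma},\delta_n\gamma x_0)\to(l,z)\in F .$$
Then $(x,\gamma x_0,z)\in P$. For $f\in C(X)$,
$$\|kf\|_2^2\le\liminf_n\|f\circ\delta_n\|_2^2=\lim_n\int f^2\,d(\delta_n\mu)=\|f\|_2^2 .$$
So $k$ induces a contraction of $L^2(\mu)$, that is, $k\in\mathcal L_0$. Since $\delta_n\gamma\mu\to\mu$, the same computation gives $l\in\mathcal L_0$.

**Step 3: the group and the link.** Let $K$ be the projection of $S$ to $\mathcal L_0$. It is compact, contains $1$, and is a semigroup by (a). By (b), we may define $\rho\colon K\to Q$ by
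$$\rho(k)=\pi(x)^{-1}\quad\text{for }(k,x)\in S .$$
By (a) and $(*)$, we have $\rho(lk)=\rho(l)\rho(k)$. Lemma 3 now gives a compact metrizable group $G$ and a homomorphism $r\colon G\to Q$ with $r(\bar k)=\rho(k)$. Define
$$R=\big\{(\bar k\,\bar l^{-1},\,y):\ (k,x),(l,z)\in S,\ (x,y,z)\in P\big\}\subseteq G\times X .$$
This is a link between $r$ and $\pi$:

- It is closed, being a continuous image of a closed subset of $S\times S\times X$.
- On $R$ we have $r(\bar k\,\bar l^{-1})=\pi(x)^{-1}\pi(z)=\pi(y)$.
- Its projection to $X$ is closed and contains $\Gamma x_0$ by (c), so it is all of $X$.
- It contains $(\bar l^{-1},z)$ for every $(l,z)\in S$, because $(1,x_0)\in S$ and $(x_0,z,z)\in P$. So it projects onto $G$. ∎

## 5. Proof of Theorem 1

**The action.** Since $S_m(M)$ is separable, there is a countable subgroup $\Gamma\le\operatorname{Aut}(\mathfrak C)$ such that the types $\operatorname{tp}(\gamma m/M)$, for $\gamma\in\Gamma$, are dense in $S_m(M)$. The set $B=\bigcup_{\gamma\in\Gamma}\gamma(M)$ is countable and $\Gamma$-invariant. So $\Gamma$ acts by homeomorphisms on $S_m(B)$.

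Let $X$ be the orbit closure of $x_0=\operatorname{tp}(m/B)$. Restriction to $M$ is a continuous map $X\to S_m(M)$ with dense compact image, so it is onto. Put $\pi(x)=q(x|_M)$. Then $\pi\approx q$.

We check $(*)$ by the compactness argument that also underlies [KR, Lemma 7.1]. Let $P_0$ be the set of triples
$$\big(\operatorname{tp}(b/M),\operatorname{tp}(c/M),\operatorname{tp}(d/M)\big)\quad\text{with}\quad c\equiv m\ \text{ and }\ (m,c)\equiv(b,d),$$
where $\equiv$ is equality of types over $\emptyset$. The condition on $(b,c,d)$ is type-definable over $M$, so $P_0$ is closed. It contains the restriction to $M$ of each $(\gamma x_0,y,\gamma y)$: take $c\models y$, $b=\gamma m$ and $d=\gamma c$. Hence it contains the restriction of every triple in $P$.

Given $b,c,d$ as above, choose automorphisms $\sigma,\tau$ with $\sigma(m,c)=(b,d)$ and $\tau m=c$. Then $d=\sigma\tau m$. So $q$ sends the three types to $[\sigma]$, $[\tau]$ and $[\sigma\tau]$. This proves $(*)$.

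Theorem 4 now gives a compact Polish group $G$ and a homomorphism $r\colon G\to\operatorname{Gal}(T)$ with
$$r\approx q.\tag{$**$}$$

**Consequences of $(**)$.** By Lemma 2, $r$ is a surjective topological quotient map. Now let $a,p,E$ be as in Theorem 1. Item (1) holds because $r_E$ is an orbit map and $H$ is the stabilizer.

Let $o\colon\operatorname{Gal}(T)\to p(\mathfrak C)/E$ be the map $[\sigma]\mapsto[\sigma a]_E$. The set
$$\big\{\big(\operatorname{tp}(\sigma m/M),\operatorname{tp}(\sigma a/M)\big):\sigma\in\operatorname{Aut}(\mathfrak C)\big\}$$
is a continuous image of $S_{ma}(M)$, so it is closed. It is therefore a link between $o\circ q$ and $q_E$. Hence
$$r_E=o\circ r\approx o\circ q\approx q_E .$$
Lemma 2(ii) gives (2). The maps $s,s'$ of Lemma 2(i) are Borel reductions between $E_H$ and $E^M$ in the two directions, which gives (6).

For (3)–(5), consider the indicator functions of $H$, $E_H$, $E^M$ and $E_\emptyset$ on their ambient spaces. Each is linked to the next:

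- For $H$ and $E_H$, use the continuous surjection $G^2\to G$ given by $(g,h)\mapsto g^{-1}h$.
- For $E_H$ and $E^M$, use a link between $r_E$ and $q_E$ in each of the two coordinates.
- For $E^M$ and $E_\emptyset$, relate $(\operatorname{tp}(b/M),\operatorname{tp}(c/M))$ to $\operatorname{tp}(b,c/\emptyset)$ for all $b,c\models p$. This relation is closed, being a continuous image of the compact space of all such types $\operatorname{tp}(b,c/M)$.

Lemma 2(ii), applied to the indicator functions of $H$ and $E_\emptyset$, gives (3), (4) and (5).

Finally, take $a=m$ and $E={\equiv_L}$. Then $o$ is a bijection, because an automorphism fixing $m$ lies in $\operatorname{Autf}(\mathfrak C)$. So $H=\ker r$. Since $\equiv_L$ is $F_\sigma$, so is $\ker r$, by (5). The Borel cardinality of $\operatorname{Gal}(T)$ is by definition that of this $E$, so (6) gives the last assertion. ∎

## 6. A remark on the group of Krupiński and Rzepecki

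Question 7.15 of [KR] is posed for their particular map $\hat r\colon\hat G\to\operatorname{Gal}(T)$. Links answer it in that form too. This remark necessarily uses their construction, and nothing above depends on it.

In their setting, $\Gamma=\operatorname{Aut}(M)$ acts on $X=S_m(M)$, and $x_0=\operatorname{tp}(m/M)$ has dense orbit. Condition $(*)$ holds for $q$ as in Section 5, after extending automorphisms of $M$ to $\mathfrak C$. Let $\mathcal E$ be the Ellis semigroup of this action, and let $u$ be their idempotent in a minimal left ideal, so that the Ellis group is $u\mathcal Eu$. By [KR, Fact 4.7 and Corollary 7.9], there is a continuous map $\theta\colon\overline{u\mathcal Eu}\to\hat G$ with $\theta(u\mathcal Eu)=\hat G$ and $\hat r(\theta(f))=q(fx_0)$.

For $h\in\mathcal E$ and $y\in X$ we have $(hx_0,y,hy)\in P$. Taking $h=u$ and $y=ux_0$ gives $q(ux_0)=1$. Consider the closed set
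$$R=\big\{(\theta(f),x): f\in\overline{u\mathcal Eu},\ \text{and }(x,ux_0,y),\,(ux_0,y,fx_0)\in P\text{ for some }y\big\}.$$
On $R$ we have $q(x)=q(y)=q(fx_0)=\hat r(\theta(f))$. Taking $y=hux_0$ shows that $(\theta(uhu),hx_0)\in R$ for every $h\in\mathcal E$. So $R$ projects onto both factors, and $\hat r\approx q$.

The consequences of $(**)$ in Section 5 therefore hold for $\hat r$. Thus all of Theorem 1 is true for $\hat G$ as well, without NIP.
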